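\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newenvironment{steps}
 {\begin{enumerate}[label=\arabic*:,leftmargin=2.8em,itemsep=0pt,parsep=0pt,topsep=2pt]}
 {\end{enumerate}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\del}{\operatorname{del}}

\title{Single-Exponential Time Algorithms for\\Weakly Stable Matching\\with Coalitions of Bounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

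\begin{abstract}
Consider $n$ agents who form coalitions of bounded size and rank them, with ties allowed.
Suppose that the welfare of any two agents can be traded off in only a bounded number of ways.
We prove that the unblocked rank-vectors then have only $2^{O(n)}$ maximal elements, and that a maximum-weight weakly stable matching can be found in single-exponential time.
This extends a recent theorem of Miyazaki and Tamaki from stable marriage to Knuth's three-sided cyclic problem, its $k$-sided version, stable $k$-way exchange, and hypergraphs of bounded rank and codegree.
It also carries the exponential bound on the number of stable matchings beyond graphs.
The condition on pairs is necessary for the bound on maximal elements, and under the Exponential Time Hypothesis it cannot be dropped from the algorithmic result.
\end{abstract}

\section{Introduction}

In the marriage model of Gale and Shapley~\cite{GS}, coalitions consist of one man and one woman, preferences are strict, and a stable matching can be computed in polynomial time.
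Tractability is easily lost when the model is enriched.
With ties and incomplete lists (SMTI), finding a largest weakly stable matching is NP-hard~\cite{IMMM,MIIMM}.
With ties and no division into two sides, even existence is NP-complete~\cite{Ronn}.

Knuth~\cite{Knuth} asked what happens when coalitions have three members.
In the cyclic version of his problem~\cite{NH}, men rank women, women rank dogs, and dogs rank men.
A triple blocks if forming it would make all three members strictly better off.
This is a special case of stable exchange along short cycles, a model of kidney exchange.
Deciding whether a weakly stable matching exists is NP-complete~\cite{BM}, even with complete strict lists and for any number $k\ge3$ of sides~\cite{LP}.

With $n$ agents, exhaustive search solves each of these problems in $2^{O(n\log n)}$ time.
Miyazaki and Tamaki~\cite{MT} recently removed the logarithm for SMTI, obtaining time $O^*(22.74^n)$ for $n$ agents on each side.
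They enumerate the stable matchings of auxiliary two-sided instances, and both the enumeration and its analysis rest on the theory of rotations.
That theory is unavailable for three sides, where weakly stable matchings are also too numerous to list: if every man receives his first choice, the dogs can be assigned arbitrarily.
This raises the question of whether single-exponential solvability is special to pairs and, if it is not, which property of a market accounts for it.

\bigskip
\noindent
{\bf Our results.}
We identify such a property.
A \emph{market} consists of agents and contracts, and each contract is ranked by its members.
Whether a matching is blocked depends only on the vector of ranks that the agents obtain.
The unblocked vectors form a down-set, whose maximal elements we call \emph{corners}.
Fixing all coordinates but two leaves a staircase in the plane.
The \emph{width} of the market is the largest number of corners of such a staircase.
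For example, SMTI has width at most $2$.
Formal definitions are in Section~\ref{sec:def}.

\begin{theorem}\label{thm:main}
For all integers $k\ge2$ and $\mu\ge1$ there is a constant $c$ such that the following hold for all markets with $n$ agents, contracts of size at most $k$, and width at most $\mu$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There are at most $c^n$ corners.
\item A deterministic algorithm finds a maximum-weight weakly stable matching, or reports that no weakly stable matching exists, in $O^*(c^n)$ time.
\end{enumerate}
\end{theorem}

The theorem follows from Lemmas~\ref{lem:correct}, \ref{lem:ramsey}, \ref{lem:count} and~\ref{lem:time}.
In Section~\ref{sec:app} we derive two consequences.

\begin{corollary}\label{cor:alg}
Fix $k$ and $d$. In each of the following models, with ties and incomplete lists, one can decide existence and find a maximum-weight weakly stable matching in $2^{O(n)}$ time:
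\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $k$-way exchange, and in particular $k$-sided matching with cyclic preferences;
\item hypergraphs with edges of size at most $k$ in which any two agents share at most $d$ edges, and in particular the roommates and Hospitals/Residents problems.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:count}
Fix $k$ and $d$, and let preferences be strict.
A hypergraph as in Corollary~\ref{cor:alg}\textup{(ii)} has $2^{O(n)}$ stable matchings.
A $k$-sided cyclic instance has $2^{O(n)}$ strongly stable matchings.
\end{corollary}

Our proof gives $c=\lambda^{O_k(1)}$, where $\lambda\ge2$ is any upper bound on $\mu_k$, the largest number of corners that remain when at most $k$ coordinates are left free.
The next theorem, proved in Section~\ref{sec:lower}, shows that neither hypothesis can be omitted from the bound on corners.
It also shows that, for $k\ge4$, the polynomial dependence of the base of the running time on $\lambda$ is best possible under the Exponential Time Hypothesis (ETH).

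\begin{theorem}\label{thm:lower}
\textup{(i)} In a class of markets with bounded contract size that is closed under slices and disjoint unions, the number of corners is $2^{O(n)}$ if and only if the width is bounded.

\textup{(ii)} For $2\le k\le n$, some market with contracts of size $k$ and width at most $2$ has at least $k^{n-k+1}$ corners.

\textup{(iii)} Under ETH there is $\varepsilon>0$ such that, for every $\lambda\ge3^8$, no $O^*(\lambda^{\varepsilon n})$-time algorithm finds a maximum-cardinality weakly stable matching in markets with $k=4$ and $\mu_4\le\lambda$.
\end{theorem}

Our constants are very large. For SMTI itself, the bound of~\cite{MT} is much better.

\bigskip
\noindent
{\bf Related work.}
The closest work is that of Miyazaki and Tamaki~\cite{MT}.
We take from it the idea of grouping rank-vectors into few product sets and solving one matching problem for each.
Our types (Section~\ref{sec:tokens}) play a role similar to their capacity-vectors.
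Earlier, Kavitha~\cite{Kavitha} obtained a single-exponential algorithm for popular roommates.
For three-sided cyclic matching, exact methods based on constraint programming have been developed~\cite{CEGQ}, but we know of no previous $2^{O(n)}$ time bound.

Karlin, Oveis Gharan and Weber~\cite{KOW} proved that marriage and roommates instances have $2^{O(n)}$ stable matchings.
Palmer and P\'alv\"olgyi~\cite{PP} reduced the base by an entropy argument, and Kawarabayashi, Wada and Yoneda~\cite{KWY} reached $2.999^n$ for $n$ agents per side.
All three proofs use rotations, whereas ours does not.
Corners are closely related to the ordinal bases in Scarf's lemma~\cite{Scarf,AF} and to the irreducible components of monomial ideals~\cite{BPS}.

Several of our tools have known origins.
The enumeration follows the scheme of Lawler, Lenstra and Rinnooy Kan~\cite{LLR}.
Lemma~\ref{lem:ramsey} adapts the argument that indiscernible sequences in stable theories are indiscernible sets~\cite{Shelah}.
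Lemma~\ref{lem:pin} combines the pinning lemma~\cite{Montanari,RT} with Marton's coupling~\cite{Marton}.
The repeated use of short descriptions to narrow a search space is in the spirit of sparsification~\cite{IPZ} and hypergraph containers~\cite{BMS,ST}.

\section{Basic definitions}\label{sec:def}

We write $[j]=\{1,\ldots,j\}$ and take logarithms to base $2$.
Vectors are compared coordinatewise. Their \emph{join} $\vee$ is the coordinatewise maximum, and the empty join is the all-ones vector $\one$.

A \emph{market} has a set $V$ of $n$ agents and a finite set $E$ of contracts.
A contract $e$ has a rational weight and a nonempty set $V(e)\subseteq V$ of \emph{members}. Its \emph{size} is $|V(e)|$.
Different contracts may have the same members.
Each member $v$ gives $e$ a \emph{rank} $p_v(e)\in[q-1]$, where smaller is better and the value $q$ stands for being unmatched.
Preferences are \emph{strict} if no agent gives two contracts the same rank.
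The notation $O^*$ hides factors polynomial in $q$ and the input length, with $k$ regarded as a constant.

Each agent $v$ has a positive integer capacity $b_v$, and we require every contract to have a member of capacity $1$.
A \emph{matching} is a set $M\subseteq E$ in which each agent $v$ belongs to at most $b_v$ contracts.
If $v$ belongs to exactly $b_v$ of them, then $v$ is \emph{full}, and $r_v(M)$ is the largest rank that $v$ gives to one of them.
Otherwise $r_v(M)=q$.

A \emph{rank-vector} is an element $t\in[q]^V$.
A contract $e$ \emph{blocks} $t$ if $p_v(e)<t_v$ for all $v\in V(e)$, and $t$ is \emph{safe} if no contract blocks it.
A matching $M$ is \emph{weakly stable} if $r(M)$ is safe.
This is the usual notion, since a contract of $M$ has a member of capacity $1$ and so cannot block $r(M)$.

The set $D$ of safe vectors contains $\one$ and is closed downwards.
A \emph{corner} of a down-set is a maximal element, and the corners of the market are those of $D$.
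For $S\subseteq V$ and $y\in[q]^V$, define the \emph{slice}
\[
 D(S,y)=\{z\in[q]^S:(z,y|_{V\setminus S})\in D\}.
\]
Let $\mu_j$ be the largest number of corners of a slice with $|S|\le j$.
The \emph{width} is $\mu_2$.

We use two closure properties.
First, a nonempty slice is the safe set of a market on $S$ with unit capacities: keep the contracts with $p_v(e)<y_v$ for all $v\in V(e)\setminus S$, and delete their members outside $S$.
Second, every corner of $\{z\in D:z\le y\}$ is the coordinatewise minimum of $y$ and a corner of $D$, and the same holds in each slice.
Hence neither slicing nor imposing upper bounds increases any $\mu_j$.

\section{Description of the algorithm}

\subsection{Basic idea}

A matching $M$ is weakly stable exactly when $r(M)\le t$ for some corner $t$.
Once $t$ is fixed, blocking contracts can be ignored, and what remains is a packing problem.
Algorithm~\ref{alg:outer} solves this problem for every corner.
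The algorithm is simple, and most of our work lies in showing that there are few corners.

\begin{algorithm}[H]
\caption{Maximum-weight weakly stable matching}\label{alg:outer}
\small
\noindent\textbf{Input:} a market $I$.\par
\begin{steps}
\item \textbf{For each} $t\in\textsc{Corners}(I)$, \textbf{do}:
\item \quad Find a maximum-weight matching $M$ with $r(M)\le t$, if there is one.
\item \textbf{Return} the heaviest matching found, or \textsc{failure} if none was found.
\end{steps}
\end{algorithm}

\subsection{Solving the problem for a fixed corner}\label{sec:dp}

Call a contract $e$ \emph{usable} if $p_v(e)\le t_v$ for all $v\in V(e)$.
Then $r(M)\le t$ holds if and only if all contracts of $M$ are usable and every agent with $t_v<q$ is full.

The \emph{load vector} of a matching records the number of contracts of each agent.
In line~2, we process the usable contracts one at a time.
For each load vector, we store a heaviest matching with that load vector among the contracts processed so far.
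At the end, we take the best entry in which the required agents are full.
A matching has at most $n$ contracts, so its loads sum to at most $kn$.
The table therefore has at most $\binom{kn+n}{n}\le2^{(k+1)n}$ entries.

\subsection{Enumerating the corners}

Let $V=\{v_1,\ldots,v_n\}$, $V_i=\{v_1,\ldots,v_i\}$ and $D_i=D(V_i,\one)$.
We compute the corners of $D_0,D_1,\ldots,D_n=D$ in turn.

Let $y$ be a corner of $D_{i-1}$, and let $g\in[q]$ satisfy $(\one,g)\in D_i$.
We define a market $I_{y,g}$ on $V_{i-1}$ with unit capacities.
It has every contract $e$ with $v_i\in V(e)\subseteq V_i$ and $p_{v_i}(e)<g$, with the member $v_i$ deleted.
None of these becomes empty, because $(\one,g)\in D_i$.
For each $u\in V_{i-1}$ with $y_u<q$, it also has a contract with sole member $u$ and rank $y_u$.
Since $y\in D_{i-1}$, the safe set of $I_{y,g}$ is
\begin{equation}\label{eq:sub}
 \{z\le y:(z,g)\in D_i\}.
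\end{equation}

\begin{algorithm}[H]
\caption{The subroutine \textsc{Corners}$(I)$}\label{alg:corners}
\small
\begin{steps}
\item \textbf{If} every contract has one member, \textbf{return} $\{t\}$, where $t_v$ is the least rank given by $v$, or $q$ if $v$ has no contract.
\item Let $\cT_0$ consist of the empty vector.
\item \textbf{For} $i=1,\ldots,n$, \textbf{do}:
\item \quad Set $\cT_i\gets\varnothing$.
\item \quad \textbf{For each} $y\in\cT_{i-1}$ and $g\in[q]$ with $(\one,g)\in D_i$, \textbf{do}:
\item \qquad \textbf{For each} $z\in\textsc{Corners}(I_{y,g})$, add $(z,g)$ to the set $\cT_i$ if it is a corner of $D_i$.
\item \textbf{Return} $\cT_n$.
\end{steps}
\end{algorithm}

The test in line~6 takes polynomial time, as it suffices to try raising each coordinate by one.

\section{Correctness}

\begin{lemma}\label{lem:list}
\textnormal{\textsc{Corners}}$(I)$ returns exactly the corners of $I$.
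\end{lemma}
\begin{proof}
We use induction on the largest contract size.
If it is at most $1$, the safe set is a box and line~1 returns its maximum.
Otherwise, the largest contract size is smaller in each $I_{y,g}$, so the recursive calls are correct.

Suppose that $\cT_{i-1}$ is the set of corners of $D_{i-1}$.
Only corners of $D_i$ enter $\cT_i$.
Conversely, let $(z,g)$ be a corner of $D_i$.
Then $(\one,g)\in D_i$ and $z\in D_{i-1}$, so $z\le y$ for some $y\in\cT_{i-1}$.
The vector $z$ is maximal in~\eqref{eq:sub}, and hence $(z,g)$ is added in line~6.
Thus $\cT_i$ is the set of corners of $D_i$ for every $i$.
\end{proof}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:outer} returns a maximum-weight weakly stable matching whenever the market has a weakly stable matching. Otherwise it returns \textnormal{\textsc{failure}}.
\end{lemma}
\begin{proof}
Every matching found has its rank-vector below a safe vector and is thus weakly stable.
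If $M^*$ is weakly stable, then $r(M^*)\le t$ for some corner $t$.
This corner is examined by Lemma~\ref{lem:list}, and line~2 then finds a matching at least as heavy as $M^*$.
\end{proof}

\section{Running time}

We first show that bounded width implies bounded $\mu_k$.
We then bound the number of corners by giving a short description of a random corner.

The plan for the second part is as follows.
For each coordinate we maintain a list of candidate values.
We shorten the lists from length $K$ to $K^{1/(10k)}$ by revealing $O(n/\log K)$ bits, so that all these steps together cost $O(n)$ bits.
Each coordinate of a corner is held in place by a \emph{witness} of at most $k$ agents, and knowing the witness leaves at most $\mu_k$ candidates.
It therefore suffices to find a small family that contains most witnesses.

We assemble this family from smaller pieces.
After a short message, randomly sampled pieces are almost independent, and their join stays almost safe when they are rounded up slightly.
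A rounded witness, in contrast, is unsafe.
These two facts force the pieces of a witness to occur together in few combinations, which we merge into larger pieces.

\subsection{From pairs to coalitions}

\begin{lemma}\label{lem:ramsey}
For all $k$ and $\mu$ there is $\lambda$ such that $\mu_2\le\mu$ implies $\mu_k\le\lambda$.
\end{lemma}
\begin{proof}
Suppose that a slice $D'$ on at most $k$ agents has sufficiently many corners in terms of $k$ and $\mu$.
Applying the Erd\H{o}s--Szekeres theorem to each coordinate, we obtain a long sequence $x^1,\ldots,x^L$ of distinct corners along which each coordinate is constant, strictly increasing or strictly decreasing.
Let $S^+$ and $S^-$ be the sets of increasing and decreasing coordinates.
Both are nonempty, since distinct corners are incomparable.

For an injection $\iota:S^+\cup S^-\to[L]$, let $x^\iota$ have value $x^{\iota(u)}_u$ at each $u\in S^+\cup S^-$, and the constant values elsewhere.
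Color each $|S^+\cup S^-|$-subset of $[L]$ by the set of orderings of $S^+\cup S^-$ for which the increasing injection $\iota$ onto that subset has $x^\iota\in D'$.
By Ramsey's theorem, we may pass to a subsequence of length $L=k+2\mu+2$ on which the truth of $x^\iota\in D'$ depends only on the ordering induced by $\iota$.
Call an ordering \emph{good} if $x^\iota\in D'$, and \emph{bad} otherwise.

An ordering with $S^+$ before $S^-$ is good, since then $x^\iota\le x^i$ for $i=\max\iota(S^+)$.
An ordering with $S^-$ before $S^+$ is bad, since then $x^\iota\ge x^i$ and $x^\iota\ne x^i$ for $i=\max\iota(S^-)$.
Hence some good ordering becomes bad when an element $u\in S^+$ is swapped with an element $v\in S^-$ that immediately follows it.

Give the coordinates before $u$ the first indices and those after $v$ the last indices.
This fixes a slice on $\{u,v\}$ and leaves free indices $i_1<\cdots<i_{2\mu+2}$ in between.
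The slice contains the points $(x_u^{i_{2a-1}},x_v^{i_{2a}})$ for $a\in[\mu+1]$.
For $a<b$, the join of the $a$th and $b$th points is $(x_u^{i_{2b-1}},x_v^{i_{2a}})$, which has the bad ordering.
So no two of these points lie below a common corner, contradicting $\mu_2\le\mu$.
\end{proof}

For the rest of this section, fix $k\ge2$, $\lambda\ge2$, and a market with $n\ge1$ agents, contracts of size at most $k$, and $\mu_k\le\lambda$.

\subsection{Witnesses and tokens}\label{sec:tokens}

Let $x[S]$ denote the vector that agrees with $x$ on $S$ and equals $1$ elsewhere.
For a corner $x$ and an agent $v$, a \emph{witness} is a set $S\ni v$ of at most $k$ agents such that no safe vector $y\ge x[S]$ has $y_v>x_v$.
A witness always exists.
If $x_v=q$, take $S=\{v\}$.
Otherwise, raising $x_v$ by one creates a blocking contract $e$, which must contain $v$, and we take $S=V(e)$.

The vector $x|_S$ lies below a corner of $D(S,\one)$, and this corner cannot exceed $x_v$ at $v$. Hence
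\begin{equation}\label{eq:witness}
 \text{if $S$ is a witness for $v$, then $x_v=z_v$ for some corner $z$ of $D(S,\one)$.}
\end{equation}

An agent may lie in many witnesses.
We spread this burden over several \emph{tokens} owned by that agent.

\begin{lemma}\label{lem:tokens}
For every corner $x$ there are positive integers $(w_v)_{v\in V}$ with sum at most $2n$ and the following property.
If each agent $v$ owns $w_v$ tokens, then every token $a$ can be given a set $W_a\ni a$ of at most $k$ tokens whose owners form a witness for the owner of $a$, so that each token lies in at most $5k$ of these sets.
\end{lemma}
\begin{proof}
Choose a witness $S_v$ for each $v$.
Let $A_{uv}=1$ if $u\in S_v\setminus\{v\}$, and $A_{uv}=0$ otherwise.
The column sums of $A$ are at most $k$.
Thus $z=\sum_{j\ge0}(A/2k)^j\one$ satisfies $z\ge\one$, $\sum_vz_v\le2n$ and $Az\le2kz$.
Put $w_v=\lfloor z_v\rfloor\ge z_v/2$, so that $Aw\le4kw$.

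Each token of $v$ needs one token of every $u\in S_v\setminus\{v\}$.
Agent $u$ receives $(Aw)_u\le4kw_u$ such requests, and we distribute them evenly over its tokens.
Each token then lies in its own set and in at most $4k$ others.
\end{proof}

For each corner $x$, fix such a vector $w$, called the \emph{type} of $x$, and such sets $W_a(x)$.
There are at most $\binom{2n}{n}\le4^n$ types.

Now fix a type, and let $N\le2n$ be its number of tokens.
Let $X$ be a random corner of this type, with an arbitrary distribution.
We write $X_a$ for the coordinate of the owner of token $a$.
A \emph{block} is a nonempty set $B$ of at most $k$ tokens, and $X[B]$ means $X[S]$ for the set $S$ of their owners.
A \emph{message of $h$ bits} is a function of $X$ that takes at most $2^h$ values.

\subsection{Three probabilistic lemmas}

For a sequence $z=(z_1,\ldots,z_\ell)$ of rank-vectors, let $\del(z)$ be the least number of terms that must be deleted to make the join of the others safe.

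The first lemma says that, after a short message, sampled pieces of $X$ can be redrawn independently with little harm.

\begin{lemma}\label{lem:pin}
Let $\cB$ be a nonempty family of blocks.
For each $B\in\cB$, let $Y_B\le X$ be a rank-vector that is determined by $X$ and takes at most $2^h$ values.
For all positive integers $\ell$ and $P$, there is a message $R$ of $hP\ell$ bits with the following property.
Choose $C=(C_1,\ldots,C_\ell)$ uniformly from $\cB^\ell$, independently of $X$.
Given $R$ and $C$, draw $Z_1,\ldots,Z_\ell$ independently, with $Z_i$ following the conditional distribution of $Y_{C_i}$.
Then $\E\del(Z)\le\ell\sqrt{h/P}$.
\end{lemma}
\begin{proof}
Let $B_1,B_2,\ldots$ be uniform in $\cB$ and independent of each other and of $X$.
Consider the conditional entropies
\[
 h_j=H(Y_{B_{j+1}}\mid B_1,\ldots,B_{j+1},Y_{B_1},\ldots,Y_{B_j}).
\]
Conditioning does not increase entropy, so by symmetry $h\ge h_0\ge h_1\ge\cdots\ge0$.
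Hence some $j\in\{0,\ell,\ldots,(P-1)\ell\}$ has $h_j-h_{j+\ell}\le h/P$.

Put $R=(Y_{B_1},\ldots,Y_{B_j})$.
For fixed $B_1,\ldots,B_j$, let $I_i$ be the mutual information between $Y_{C_i}$ and $(Y_{C_1},\ldots,Y_{C_{i-1}})$ given $R$ and $C$.
Its average over $B_1,\ldots,B_j$ is $h_j-h_{j+i-1}\le h/P$.
Fix $B_1,\ldots,B_j$ so that $\sum_iI_i\le\ell h/P$.
Then $R$ is a message of $hP\ell$ bits.

Given $R$ and $C$, generate the pairs $(Y_{C_i},Z_i)$ in order.
At step $i$, optimally couple the distribution of $Y_{C_i}$ given $R,C,Y_{C_1},\ldots,Y_{C_{i-1}}$ with its distribution given only $R,C$.
Both sequences then have the required distributions.
By Pinsker's inequality, total variation distance is at most the square root of relative entropy.
Together with Jensen's inequality, this gives $\Pr[Z_i\ne Y_{C_i}]\le\sqrt{I_i}$.

The join of the $Y_{C_i}$ is safe, because it is at most $X$.
Deleting the terms with $Z_i\ne Y_{C_i}$ therefore shows that $\E\del(Z)\le\sum_i\sqrt{I_i}\le\ell\sqrt{h/P}$.
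\end{proof}

Let $0<\delta<1$.
A \emph{$\delta$-grid} for a random variable with values in $[q]$ is a set $G\subseteq[q]$ containing $q$ such that every interval disjoint from $G$ has probability at most $\delta$.
There is always one of size at most $2/\delta$: take $q$ and, for each integer $1\le i\le1/\delta$, the least value at which the distribution function reaches $i\delta$.
To \emph{round up} a value is to replace it by the least grid point that is at least as large.

The second lemma says that independent pieces can be rounded up with little harm.
This is where the bound on slices is essential.

\begin{lemma}\label{lem:round}
Let $Z_1,\ldots,Z_\ell$ be independent random rank-vectors, where $Z_i$ equals $1$ outside a fixed set $S_i$ of at most $k$ agents.
Obtain $\bar Z_i$ by rounding up each coordinate in $S_i$ to a $\delta$-grid for that coordinate of $Z_i$.
If $0<\alpha\le1/3$ and $k\lambda\delta\le\alpha^2$, then
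\[
 \E\del(\bar Z)\le2\,\E\del(Z)+2\alpha\ell.
\]
\end{lemma}
\begin{proof}
We first show that every fixed rank-vector $y$ satisfies
\begin{equation}\label{eq:cross}
 \Pr[\,y\vee Z_i\text{ is safe and }y\vee\bar Z_i\text{ is not}\,]\le\alpha^2.
\end{equation}
In this event, some corner $z$ of $D(S_i,y)$ lies above the restriction of $y\vee Z_i$ to $S_i$, but not above that of $y\vee\bar Z_i$.
So $(Z_i)_u\le z_u<(\bar Z_i)_u$ for some $u\in S_i$.
This places $(Z_i)_u$ in the maximal grid-free interval containing $z_u$, which has probability at most $\delta$.
There are at most $k\lambda$ pairs $(z,u)$, and~\eqref{eq:cross} follows.

Delete a set $A$ of $\del(Z)$ terms so that the join of the rest is safe.
Go through the remaining indices in increasing order.
Replace $Z_i$ by $\bar Z_i$ if the join stays safe, and delete the term otherwise.
If $F$ is the set of indices deleted during this pass, then $\del(\bar Z)\le|A|+|F|$.

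Fix disjoint sets $A_0,F_0\subseteq[\ell]$.
For $i\in F_0$, put
\[
 y_i=\bigvee_{j<i,\ j\notin A_0\cup F_0}\bar Z_j\ \vee\bigvee_{j>i,\ j\notin A_0}Z_j .
\]
If $(A,F)=(A_0,F_0)$, then the event in~\eqref{eq:cross} occurs with $y=y_i$ for every $i\in F_0$.
Expose first the $Z_j$ with $j\notin F_0$, and then those with $j\in F_0$ in \emph{decreasing} order.
Each $y_i$ is then determined before $Z_i$ is exposed.
By independence, $\Pr[(A,F)=(A_0,F_0)]\le\alpha^{2|F_0|}$. Consequently,
\[
 \E\,\alpha^{|A|-|F|}\le\sum_{A_0,F_0}\alpha^{|A_0|+|F_0|}=(1+2\alpha)^\ell\le\exp(2\alpha\ell).
\]
Jensen's inequality gives $\ln(1/\alpha)\,\E(|F|-|A|)\le2\alpha\ell$.
Since $\ln(1/\alpha)\ge1$, we get $\E|F|\le\E|A|+2\alpha\ell$, which proves the lemma.
\end{proof}

The third lemma says that a well-spread family of tuples cannot be eliminated from a random sample by few deletions.
For a measure $\omega$ on $s$-tuples and $J\subseteq[s]$, let $\omega_J$ be its marginal on the positions in $J$.

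\begin{lemma}\label{lem:moment}
Let $\nu$ be a positive probability distribution on a finite set $\Xi$, and let $m$ be a positive integer.
Let $\omega$ be a nonnegative measure on $\Xi^s$ of total mass $\beta$ such that
\[
 \omega_J(\xi_J)\le\theta\,m^{|J|-1}\prod_{j\in J}\nu(\xi_j)
 \qquad\text{for all }\varnothing\ne J\subseteq[s]\text{ and }\xi_J\in\Xi^J.
\]
Draw $s$ groups of $m$ samples from $\nu$, all independently.
A \emph{transversal} consists of one sample index from each group.
Let $A$ be a random set of indices that meets every transversal whose tuple of samples has positive $\omega$-mass.
Then $\beta\le2^ss\,\theta\,\E|A|/m$.
\end{lemma}
\begin{proof}
For a transversal $T$ with tuple of samples $\xi$, put $f_T=\omega(\xi)/\prod_j\nu(\xi_j)$. Then $\E f_T=\beta$.
Suppose that $T$ and $T'$ use the same index in exactly the groups of $J\ne\varnothing$.
Averaging first over the unshared samples gives
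\[
 \E[f_Tf_{T'}]=\sum_{\xi_J}\frac{\omega_J(\xi_J)^2}{\prod_{j\in J}\nu(\xi_j)}\le\theta\,m^{|J|-1}\beta.
\]
For an index $i$, let $g_i=\sum_{T\ni i}f_T$.
For each $J$, at most $m^{|J|-1}m^{2(s-|J|)}$ such pairs $(T,T')$ have $i\in T\cap T'$.
Hence $\E g_i^2\le2^s\theta\beta m^{2s-2}$.
By the Cauchy--Schwarz inequality,
\[
 m^s\beta=\E\sum_Tf_T\le\E\sum_{i\in A}g_i\le\bigl(\E|A|\cdot sm\cdot2^s\theta\beta m^{2s-2}\bigr)^{1/2}.
\]
Squaring and rearranging completes the proof.
\end{proof}

\subsection{Shortening the lists}

A \emph{list system of length $K$} assigns to each token $a$ a set $L_a\subseteq[q]$ with $|L_a|\le K$.
Token $a$ is \emph{listed} if $X_a\in L_a$.
The \emph{error} of the system is the expected fraction of tokens that are not listed.
Token $a$ is \emph{$s$-covered} by a family $\cB$ of blocks if all tokens of $W_a(X)$ are listed and $W_a(X)$ is a union of at most $s$ members of $\cB$.

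The next lemma is the merging step.

\begin{lemma}\label{lem:merge}
Fix a list system of length $K\ge2$.
Let $2\le s\le k$ and $0<\sigma\le1/(2^{10k}\lambda\log K)$, and let $\cB$ be a nonempty family of at most $N/\sigma$ blocks.
Then there is a message $R$ of $\sigma N$ bits that determines a family $\cB'\supseteq\cB$ of blocks and a set $\Lambda$ of token--value pairs with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Both $\cB'$ and $\Lambda$ have size at most $N/\sigma^{30k^2}$.
\item In expectation, at most $\sigma N$ tokens $a$ are $s$-covered by $\cB$, are not $(s-1)$-covered by $\cB'$, and have $(a,X_a)\notin\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\rho=\sigma^{15k}$.
If $N<1/\rho$, let $R$ be constant, let $\Lambda$ be empty, and let $\cB'$ consist of all blocks. There are at most $N^k\le N/\rho^k$ of them, so (i) and (ii) hold.
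Assume now that $N\ge1/\rho$, and put
\[
 m=\lceil\rho N\rceil\le2\rho N,\qquad \ell=sm,\qquad \delta=\sigma^{11},\qquad P=\lceil\sigma^{-11}\rceil .
\]

\emph{The message.}
For $B\in\cB$, let $Y_B=X[B]$ if all tokens of $B$ are listed, and $Y_B=\one$ otherwise.
This vector takes at most $K^k+1\le2^{1/\sigma}$ values.
Apply Lemma~\ref{lem:pin} with $h=1/\sigma$, and let $R$, $C$ and $Z$ be as in that lemma.
The message has $hP\ell\le4k\sigma^{-12}\rho N\le\sigma N$ bits, and $\E\del(Z)\le\sigma^5\ell$.

\emph{The grids.}
For each value of $R$, each $B\in\cB$, and each owner $u$ of a token of $B$, fix a $\delta$-grid for the conditional distribution of $(Y_B)_u$, of size at most $2/\delta\le\sigma^{-12}$.
Rounding up to the grids of $B$ gives $\bar Y_B$, and rounding up to those of $C_i$ gives $\bar Z_i$.
Apply Lemma~\ref{lem:round} with $\alpha=\sigma^5$, conditionally on $R$ and $C$, and average. We obtain
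\begin{equation}\label{eq:del}
 \E\del(\bar Z)\le4\sigma^5\ell.
\end{equation}
Let $\Lambda$ consist of the pairs $(a,g)$ such that, for some $B\in\cB$ containing $a$, the value $g$ lies in the grid for $B$ and the owner of $a$.
Then $|\Lambda|\le kN\sigma^{-13}$, as required.

\emph{Signatures.}
Now condition on a value of $R$.
Let $\nu$ be the distribution of $(B,\bar Y_B)$ for a uniform $B\in\cB$, and call the elements of its support \emph{pieces}.
There are at most $N\sigma^{-12k-1}$ pieces, and the pairs $(C_i,\bar Z_i)$ are independent samples from $\nu$.

Call a token $a$ \emph{active} if it is $s$-covered by $\cB$ and $(a,X_a)\notin\Lambda$.
For an active token, choose by a fixed rule blocks $B_1,\ldots,B_s\in\cB$, possibly repeated, whose union is $W_a(X)$.
The \emph{signature} of $a$ is the tuple of pieces $\bigl((B_j,\bar Y_{B_j})\bigr)_{j\in[s]}$.
The join of its vectors is at least $X[W_a(X)]$.
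Moreover, it exceeds $X_a$ at the owner of $a$, because $a$ lies in some $B_j$ and $X_a$ is not in the corresponding grid.
By the definition of a witness, \emph{this join is unsafe}.

Let $\omega(\xi)$ be the expected number of active tokens with signature $\xi$, divided by $N$.
The total mass of $\omega$ is at most $1$.
A block is contained in at most $5k$ of the sets $W_a(X)$.
So for every position $j$ and every piece $(B,z)$,
\begin{equation}\label{eq:marginal}
 \omega_{\{j\}}(B,z)\le\frac{5k}{N}\Pr[\bar Y_B=z]=\frac{5k|\cB|}{N}\,\nu(B,z)\le\sigma^{-2}\nu(B,z).
\end{equation}
We divide the signatures into three classes.

\emph{Rare signatures} are those that contain a piece of probability less than $\rho/N$.
By~\eqref{eq:marginal}, their total mass is at most
\[
 k\cdot N\sigma^{-12k-1}\cdot\sigma^{-2}\rho/N=k\sigma^{3k-3}\le\sigma/2.
\]

\emph{Heavy signatures} are the signatures $\xi$ that are not rare and satisfy
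\[
 \omega_J(\xi_J)>m^{|J|-1}\prod_{j\in J}\nu(\xi_j)\qquad\text{for some $J$ with }|J|\ge2.
\]
Such a subtuple $\xi_J$ has $\omega_J(\xi_J)\ge(\rho N)^{|J|-1}(\rho/N)^{|J|}\ge\rho^{2k-1}/N$.
Hence there are at most $2^kN\rho^{1-2k}$ such subtuples in all.
The union of the blocks in each of them lies inside some set $W_a(x)$, and so it is a block.
Let $\cB'$ consist of $\cB$ and all these unions.
Then $|\cB'|\le N/\sigma+2^kN\rho^{1-2k}\le N\rho^{-2k}$, which proves (i).
Every token with a heavy signature is $(s-1)$-covered by $\cB'$.

\emph{Light signatures} are the remaining ones.
Let $\omega'$ be the restriction of $\omega$ to them, and let $\beta_R$ be its total mass.
Then $\omega'$ satisfies the hypothesis of Lemma~\ref{lem:moment} with $\theta=\sigma^{-2}$.
For $|J|=1$, this follows from~\eqref{eq:marginal}.
For $|J|\ge2$, any $\xi_J$ with $\omega'_J(\xi_J)>0$ is part of a light signature, so $\omega'_J(\xi_J)\le\omega_J(\xi_J)\le m^{|J|-1}\prod_{j\in J}\nu(\xi_j)$.

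Split the samples $(C_i,\bar Z_i)$ into $s$ groups of size $m$, and let $A$ be a smallest deletion set for $\bar Z$.
Signatures have unsafe joins, so $A$ meets every transversal of positive $\omega'$-mass.
Applying Lemma~\ref{lem:moment}, averaging over $R$, and using~\eqref{eq:del}, we get
\[
 \E\beta_R\le2^ss\,\sigma^{-2}\cdot4\sigma^5\ell/m\le2^{k+2}k^2\sigma^3\le\sigma/2.
\]
Every token counted in (ii) is active and has a rare or light signature. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:shorten}
There is a constant $\kappa\ge1$, depending only on $k$, with the following property.
Suppose that $X$ has a list system of length $K\ge\lambda^\kappa$ and error $\gamma$.
Then some message of $N/\log K$ bits determines a list system of length $K^{1/(10k)}$ whose error, averaged over the message, is at most $5k\gamma+1/\log K$.
\end{lemma}
\begin{proof}
Put $\sigma_k=1/(2^{10k}\lambda\log K)$ and $\sigma_{s-1}=\sigma_s^{30k^2}$, so that $\sum_s\sigma_s\le2\sigma_k$.
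Let $\cB_k$ be the family of one-token blocks.
An unlisted token lies in at most $5k$ of the sets $W_a(X)$.
Hence, in expectation, at most $5k\gamma N$ tokens fail to be $k$-covered by $\cB_k$.

For $s=k,k-1,\ldots,2$, apply Lemma~\ref{lem:merge} with $\cB_s$ and $\sigma_s$ to the distribution of $X$ conditioned on the previous messages.
Call the results $\cB_{s-1}$ and $\Lambda_{s-1}$. Both have size at most $N/\sigma_{s-1}$.
The messages have at most $2\sigma_kN\le N/\log K$ bits in total.
Apart from at most $(5k\gamma+2\sigma_k)N$ tokens in expectation, every token $a$ has $(a,X_a)\in\bigcup_s\Lambda_s$ or $W_a(X)\in\cB_1$.

For each $B\in\cB_1$ and $a\in B$, by~\eqref{eq:witness}, at most $\lambda$ values of $X_a$ are compatible with $W_a(X)=B$.
Add the corresponding token--value pairs to $\bigcup_s\Lambda_s$.
The resulting set has at most $2k\lambda N/\sigma_1$ pairs.
So at most $\sigma_kN$ tokens occur in more than $K'=2k\lambda/(\sigma_1\sigma_k)$ pairs.
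Give these tokens empty lists, and give every other token the values paired with it.

This system has length $K'$ and error at most $5k\gamma+3\sigma_k\le5k\gamma+1/\log K$.
Finally, $K'\le(\lambda\log K)^{c'}$ for a constant $c'$ depending only on $k$.
We have $\lambda\le K^{1/\kappa}$ and $K\ge2^\kappa$, so $K'\le K^{1/(10k)}$ once $\kappa$ is large enough in terms of $k$.
\end{proof}

\subsection{The number of corners and the total time}

\begin{lemma}\label{lem:count}
Let $k,\lambda\ge2$. A market with $n$ agents, contracts of size at most $k$, and $\mu_k\le\lambda$ has at most $(32\lambda^\kappa)^{2n}$ corners.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
Fix a type that occurs, and let $X$ be uniform among the corners of that type.

Put $K_i=\lambda^{\kappa(10k)^i}$, and choose $i_0$ with $K_{i_0}\ge q$.
The lists $L_a=[q]$ form a system of length $K_{i_0}$ with error $\gamma_{i_0}=0$.
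For $i=i_0,\ldots,1$, apply Lemma~\ref{lem:shorten} conditionally on the previous messages.
This gives lists of length $K_{i-1}$.
Since $\log K_i\ge(10k)^i$, their average error $\gamma_{i-1}$ is at most $5k\gamma_i+(10k)^{-i}$.
The final lists have length $\lambda^\kappa$ and average error
\[
 \gamma_0\le\sum_{i\ge1}(5k)^{i-1}(10k)^{-i}=\frac1{5k}\le\frac1{10}.
\]
The messages have at most $N\sum_{i\ge1}(10k)^{-i}\le n$ bits in total.

The expected number of unlisted tokens is at most $n/5$.
By Markov's inequality, at least half of the corners of this type have at most $n/2$ unlisted tokens.
We encode such a corner $x$ as follows.
First give the messages.
Next, for the first token of each agent, give the position of its value in its list, or a blank if it is unlisted.
This determines $x$ outside a set $S$ of at most $n/2$ agents, and hence determines the slice $D(S,x)$.
Finally give $x|_S$, which is a corner of this slice.
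By induction, there are at most $(32\lambda^\kappa)^n$ choices for it.

Summing over the types, the number of corners is at most
\[
 4^n\cdot2\cdot2^n\cdot(\lambda^\kappa+1)^n\cdot(32\lambda^\kappa)^n\le(32\lambda^\kappa)^{2n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
On the markets of Lemma~\ref{lem:count}, Algorithm~\ref{alg:outer} takes $O^*(\lambda^{O_k(n)})$ time.
\end{lemma}
\begin{proof}
Put $\Phi=(32\lambda^\kappa)^{2n}$.
Every down-set met by Algorithm~\ref{alg:corners} is the safe set of a market with contracts of size at most $k$, and it arises from $D$ by slicing and imposing upper bounds.
By Lemma~\ref{lem:count}, it has at most $\Phi$ corners.
Each call therefore makes at most $nq\Phi$ recursive calls and spends $O^*(\Phi)$ time on the output of each.
The recursion has depth at most $k-1$, so the enumeration takes $O^*(\Phi^k)$ time.
By Section~\ref{sec:dp}, all executions of line~2 of Algorithm~\ref{alg:outer} together take $O^*(2^{(k+1)n}\Phi)$ time.
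\end{proof}

\section{Applications}\label{sec:app}

To bound widths, we use the following observation.
Removing $d$ \emph{quadrants} of the form $\{(a,b):a>\alpha,\ b>\beta\}$ from a rectangle $[a_0]\times[b_0]$ leaves at most $d+1$ corners.
In a slice on $\{u,v\}$, the contracts that miss $u$ or $v$ confine $(t_u,t_v)$ to a rectangle, possibly empty.
Each contract containing both agents removes at most one quadrant.

An instance of \emph{$k$-way exchange} is a simple directed graph on the agents in which every agent ranks its outgoing arcs.
The contracts are the directed cycles with at most $k$ arcs.
An agent ranks a cycle by the arc on which the cycle leaves it, and all capacities are $1$.
In a \emph{$k$-sided cyclic instance}, the agents are divided into sides indexed by $\mathbb Z_k$, and every arc goes from a side to the next one.

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Both models have polynomially many contracts, so by Theorem~\ref{thm:main} it suffices to bound their widths.
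In (ii), the observation above gives width at most $d+1$.

For (i), call an arc leaving an agent $a$ \emph{open} if its rank is less than $t_a$.
Then $t$ is unsafe exactly when the open arcs contain a nonempty closed walk of length at most $k$.
Fix $t$ outside $\{u,v\}$.
For $j\in[k-1]$, consider the paths from $u$ to $v$ with at most $j$ arcs in which all arcs after the first are open.
Let $\alpha_j$ be the least rank of the first arc of such a path, or $\infty$ if there is none.
Define $\beta_j$ in the same way for paths from $v$ to $u$.
These numbers do not depend on $t_u$ or $t_v$.

If $t_u>\alpha_j$ and $t_v>\beta_{k-j}$ for some $j$, then $t$ is unsafe.
Conversely, every blocking cycle through both $u$ and $v$ yields such a $j$.
So the slice is a rectangle with at most $k-1$ quadrants removed, and the width is at most $k$.
\end{proof}

A matching $M$ of a cyclic instance is \emph{strongly stable} if no cycle $e$ satisfies $p_v(e)\le r_v(M)$ for all its members with at least one inequality strict.
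For cyclic instances, strictness of preferences refers to the ranks of the arcs.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $M$ be a stable matching of the hypergraph, and let $t\ge r(M)$ be a corner.
Every $e\in M$ satisfies $p_v(e)\le t_v$ for all its members.
Since $t$ is safe, equality holds for some member.
By strictness, at most $n$ contracts have a member $v$ with $p_v(e)=t_v$.
Thus each corner accounts for at most $2^n$ stable matchings, and Theorem~\ref{thm:main}(i) gives the first claim.

For a cyclic instance, we build a new market with $q+1$ in place of $q$.
For each cycle $e$ and each member $a$, it has a contract $(e,a)$ with the same members and ranks as $e$, except that $a$ gives it rank $p_a(e)+1$.
Then $M$ is strongly stable if and only if $r(M)+\one$ is safe in the new market.
In that case $r(M)+\one$ is a corner.
Indeed, unmatched agents already have the value $q+1$, and raising the coordinate of a member $a$ of a cycle $e\in M$ makes $(e,a)$ block.
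By strictness, $r(M)$ determines $M$. It remains to bound the width of the new market.

Agents on the same side share no contract.
For $u$ and $v$ on different sides, a cycle through both consists of a path from $u$ to $v$ and a path from $v$ to $u$, which can be chosen independently.
Fix $t$ outside $\{u,v\}$, and consider the contracts $(e,a)$ in which $a$ is the tail of an arc of the first path.
The existence of a first path and such an $a$ for which all tails satisfy the blocking inequality is a condition of the form $t_u>\alpha$.
The corresponding condition for the second path has the form $t_v>\beta$.
So these contracts together remove at most one quadrant.
The same holds for the contracts in which $a$ is a tail on the second path.
Hence the width is at most $3$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Sufficiency is Theorem~\ref{thm:main}(i).
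If the width is unbounded, then for every $\mu$ the class contains a two-agent market with at least $\mu$ corners.
For even $n$, the disjoint union of $n/2$ copies has at least $\mu^{n/2}$ corners.

(ii) Take one contract for each $k$-set of agents, order the contracts linearly, and let every member rank a contract by its position.
The quadrants removed from a two-agent slice are nested, so the width is at most $2$.

While at least $k$ agents remain, take the best contract $e$ among them, choose a member $v$, set $t_v=p_v(e)$, and remove $v$.
Give the last $k-1$ agents the value $q$.
No contract $e'$ blocks $t$, since its first removed member $v$ has $t_v\le p_v(e')$.
If $v$ was removed through $e$, all other members of $e$ receive larger values, so raising $t_v$ makes $e$ block.
Thus $t$ is a corner.
The same fact shows that the $k^{n-k+1}$ sequences of choices give distinct vectors.

(iii) Under ETH, there is $\varepsilon_0>0$ such that $3$-colorability of $N$-vertex graphs cannot be decided in $O^*(3^{\varepsilon_0N})$ time~\cite{IPZ}.
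Let $g\ge1$ be the largest integer with $3^{8g}\le\lambda$, and put $d=3^g$.
After adding isolated vertices, split the input graph into $m=\lceil N/g\rceil$ groups of $g$ vertices.
Number the proper colorings of each group by distinct elements of $[d]$.

For group $i$, create agents $u_i$ and $v_i$ of capacity $1$.
For each proper coloring $a$ of the group, create a contract $e_{i,a}$ on $\{u_i,v_i\}$, with rank $2a$ for $u_i$ and rank $2(d+1-a)$ for $v_i$.
Whenever colorings $a$ and $b$ of distinct groups $i$ and $j$ make an edge monochromatic, create a contract on $\{u_i,v_i,u_j,v_j\}$ whose ranks are one less than those of $e_{i,a}$ and $e_{j,b}$.
With $q=2d+1$, we have $\mu_4\le q^4\le d^8\le\lambda$.

A matching of cardinality $m$ has the form $\{e_{i,a_i}:i\in[m]\}$.
No two-member contract blocks it, since $u_i$ and $v_i$ have opposite preferences.
The four-member contract above blocks it exactly when $a_i=a$ and $a_j=b$.
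So a weakly stable matching of cardinality $m$ exists if and only if the graph is $3$-colorable.
Since $n=2m$ and $\lambda\le3^{16g}$, an $O^*(\lambda^{\varepsilon n})$-time algorithm would decide this in $O^*(3^{32\varepsilon N})$ time.
Taking $\varepsilon=\varepsilon_0/32$ proves the claim.
\end{proof}

\section*{Use of generative AI}
The results, proofs and text of this paper were produced by an AI system.

\end{document}
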